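\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\diff}{\mathit{Diff}}
\newcommand{\hol}{\mathit{Hol}}

\begin{document}

\title[Galois reducibility of quasi-homogeneous foliations]{Galois reducibility of a quasi-homogeneous foliation:\\ a proof on the Milnor fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract.} {\footnotesize We give a short proof of E.~Paul's geometric and algorithmic criteria for the Galois reducibility of a germ of quasi-homogeneous foliation. Reducibility is expressed by one linear differential equation, which we solve in power series with coefficients on the Milnor fibre. A Cauchy estimate then replaces the extension of transverse structures through the singular points of the desingularized foliation.}

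\section*{Introduction}

The integrability problem for a foliation asks whether it has a first integral obtained from meromorphic functions by prescribed operations, such as quadratures or the solution of a Riccati equation. B.~Malgrange \cite{MAL} attached to a foliation a D-groupoid, its Galois envelope, which controls this question. The envelope is \emph{proper}, and the foliation \emph{Galois reducible}, when it is smaller than the groupoid of all local symmetries of the foliation. In codimension one, Malgrange and G.~Casale \cite{CAS2} showed that this amounts to the existence of a Godbillon-Vey sequence of length three (Theorem \ref{GV} below). The foliation is then said to be of \emph{Riccati type}. It is \emph{Liouvillian} if length two suffices.

\medskip

We consider the class studied by E.~Paul in \cite{P3}. Let $R=p_1x\partial_x+p_2y\partial_y$, where $p_1,p_2$ are positive integers, which we may take coprime. Degrees and homogeneity refer to these weights. Let $h$ be a homogeneous polynomial of degree $\delta$ with an isolated singularity of Milnor number $\mu$. The field $X_h=h_y\partial_x-h_x\partial_y$ has degree $\delta_0=\delta-p_1-p_2$. A germ of \emph{quasi-homogeneous foliation} $\F$ is defined by $aX_h+bR$, where $a,b\in\C\{x,y\}$, $a(0)=1$, and all the terms of $b$ have degree $>\delta_0$. After division by $a$, it is defined by
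$$X=X_h+bR .$$

Two invariants are attached to $\F$. The geometric one is the holonomy group $\hol(\F)\subset\diff(\C,0)$ of the principal component of the exceptional divisor. We write $H$ for the subgroup of its elements tangent to the identity. The foliation is \emph{exceptional} if $H$ is infinite cyclic, and its \emph{analytic invariants} are then the \'Ecalle-Voronin invariants of a generator of $H$. The algorithmic invariant is a family $\LL(\F)$ of $\mu$ formal vector fields in one variable, read on a formal normal form of $X$ (Section \ref{alg}). We write $\g$ for the Lie algebra generated by $\LL(\F)$. We shall prove the two theorems of \cite{P3}, of which the second is the main one.

\medskip
\noindent\textbf{Theorem 1.} \textit{The Galois envelope of $\F$ is proper if and only if that of $\hol(\F)$ is proper.}

\medskip
\noindent\textbf{Theorem 2.} \textit{If $\g$ is finite dimensional, then it has dimension one, unless $H$ is trivial, in which case $\g=0$. Moreover:}
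\begin{enumerate}
\item \textit{A non exceptional foliation $\F$ is Galois reducible if and only if $\g$ is finite dimensional. It is then Liouvillian.}
\item \textit{An exceptional foliation $\F$ is Galois reducible if and only if $\g$ is finite dimensional and the analytic invariants are unitary or binary. The first condition always holds. The foliation is Liouvillian exactly when the invariants are unitary, and of Riccati type exactly when they are binary.}
\end{enumerate}

\medskip
The case $\g=0$, which occurs for $X=X_h$, is left implicit in the statement of \cite{P3}. Theorem 2 was preceded by the work of F.~Loray and R.~Meziani on cusps \cite{LM}, and by that of M.~Berthier, F.~Touzet and G.~Casale on reduced singularities \cite{BT,TOU,CAS2}. Formal integrating factors of nilpotent fields have also been described through normal forms in \cite{AGR}.

The proof in \cite{P3} extends a D-groupoid along the exceptional divisor, and crosses each singular point by a theorem of \cite{CAS2}. It also uses the classification and the rigidity of solvable subgroups of $\diff(\C,0)$ \cite{CM}, the construction of a formal integrating factor from a solvable holonomy \cite{P1}, and the final normal forms of \cite{P2}. We need none of these. We write reducibility as a linear equation for one function $q$, and expand $q$ in powers of $t=h^{1/\delta}$ with coefficients on the curve $F=\{h=1\}$. Two inductions on the power of $t$ do the work. The first shows that, after averaging, $q$ is a formal series in $x,y$ divided by a power of $h$. Such a series converges as soon as it does so near one point of $\{0\}\times F$. The second shows that for a normal form the coefficients of $q$ are constant, so that every element of $\LL(\F)$ preserves $q$.

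The variable $t$, the commuting fields $t^{-\delta_0}X_h$ and $R$, and the description of $H$ by loops in $F$ are taken from \cite{P2,P3}. The second induction extends a comparison of coefficients made in \cite{P3} in the Liouvillian case. The idea of testing the convergence of a formal object on one transversal goes back to J.-F.~Mattei and R.~Moussu \cite{MM}, for first integrals.

We quote three general results, each stated where it is needed: the Malgrange-Casale description of D-groupoids in codimension one, the existence of Fatou coordinates, and the computation of $\dim H^1(F,\C)$ by algebraic forms. Everything else is proved, including the known facts in one variable and the existence of the normal form.

\section{Invariant structures of a subgroup of $\diff(\C,0)$}

Throughout the paper \emph{a prime denotes the derivation $t\,\partial/\partial t$}, which we also write $R$, and $j$ is $1$ or $2$. Put
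$$S_1(f)=f''/f',\qquad S_2(f)=S_1(f)'-\tfrac12S_1(f)^2 .$$
Two functions have the same $S_1$ (resp.\ $S_2$) if and only if one is an affine (resp.\ M\"obius) function of the other. A \emph{$j$-structure} is a Laurent series $r\in\C((t))$, on which a formal diffeomorphism $\varphi$ acts by
\begin{equation}\label{action}
\varphi^*r=(w')^j\,(r\circ\varphi)+S_j(w),\qquad w=\log\varphi .
\end{equation}
The chain rule gives $\varphi^*S_j(f)=S_j(f\circ\varphi)$ and $(\psi\circ\varphi)^*=\varphi^*\psi^*$. Thus $r$ is an affine or projective structure, written in the coordinate $\log t$.

For convergent $r$, the equation $\varphi^*r=r$ defines the D-groupoid $G_2((r-1)/t)$ if $j=1$, and $G_3((2r+1)/t^2)$ if $j=2$, in the notation of \cite{CAS1,CAS2}. By the list given there, every proper D-groupoid on a disc is contained in one of the second kind. So a subgroup of $\diff(\C,0)$ has a proper envelope if and only if it preserves a convergent $2$-structure.

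Each formal diffeomorphism tangent to the identity is $\exp(\beta R)$ for a unique $\beta\in t\C[[t]]$. The infinitesimal form of (\ref{action}) is
$$L_\beta r=\beta r'+j\beta'r+\beta^{(j+1)} .$$

\begin{lem}\label{formal} Let $\beta\in t\C[[t]]$ and $r\in\C((t))$.
\begin{enumerate}
\item $\exp(\beta R)$ preserves $r$ if and only if $L_\beta r=0$.
\item For fixed $r$, the solutions $\beta$ of $L_\beta r=0$ form a vector space of dimension at most one.
\item For fixed $\beta\ne0$, the solutions $r$ are the series $r_c=S_j(f_c(T))$, $c\in\C$, where $T'=1/\beta$, $f_0(T)=T$, and $f_c(T)=e^{cT}$ for $c\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g_\lambda=\exp(\lambda\beta R)$. The coefficients of $g_\lambda^*r$ are polynomials in $\lambda$, and its derivative in $\lambda$ is $(g_\lambda'/g_\lambda)^j\,(L_\beta r)\circ g_\lambda$. If $g_1$ preserves $r$, these polynomials are constant on $\Z$, hence constant. The converse is clear.

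(2) Let $\beta\ne0$ be a solution of order $\nu\geq1$, and consider the lowest term of $L_\beta r$. If $r$ has a pole of order $n>0$, we get $j\nu=n$. Otherwise we get $\nu^j=-jr(0)$. So $r$ determines $\nu$. But a space of dimension two contains elements of different orders.

(3) The series $\beta^{j-1}L_\beta r$ is the derivative of $\beta r+\beta'$ if $j=1$, and of $\beta^2r+\beta\beta''-\frac12\beta'^2$ if $j=2$. The solutions are therefore $(c-\beta')/\beta$ and $(\beta'^2-2\beta\beta''-c^2)/(2\beta^2)$ respectively, and these are the $S_j(f_c(T))$.
\end{proof}

We recall the sectorial description of a convergent germ $g=\exp(\beta R)$, with $\beta\ne0$ of order $\nu$ (see \cite{EC,MR} or \cite[\S21]{IY}). A punctured neighbourhood of $0$ is covered by $2\nu$ sectors $V_l$, $l\in\Z/2\nu\Z$, carrying holomorphic Fatou coordinates $T_l$ with the following properties. They persist when the sectors are slightly shrunk.
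\begin{itemize}
\item $T_l\circ g=T_l+1$, and $T_l'$ has the asymptotic expansion $1/\beta$.
\item $V_l$ contains a non empty open set of points whose forward or backward orbits tend to $0$ inside $V_l$.
\item On the overlap of $V_l$ and $V_{l+1}$, the functions $z_l=e^{2i\pi T_l}$ satisfy $z_{l+1}=\psi_l(z_l)$. Here $\psi_l$ is a germ of biholomorphism fixing $0$ or $\infty$, alternately.
\end{itemize}
The $\psi_l$ are the analytic invariants of $g$. The second property implies:
\begin{equation}\label{const}
\text{a $g$-invariant holomorphic function on $V_l$ with a limit at $0$ is constant.}
\end{equation}

\begin{defi}
The germ $g$ is \emph{unitary} (resp.\ \emph{binary}) if there is an integer $p\ne0$ such that every $z_{l+1}^p$ is an affine (resp.\ M\"obius) function of $z_l^p$.
\end{defi}

This is \'Ecalle's terminology, as used in \cite{CAS1,P3}. Explicitly, binary means that up to linear factors the $\psi_l$ have the form $z/(1+\kappa_lz^{|p|})^{1/|p|}$ at $0$, and the same form in $1/z$ at $\infty$. Unitary means that, in addition, the $\psi_l$ at one of the two poles are all linear.

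Part (1) of the next proposition is due to Casale \cite{CAS1}. Part (2) is essentially the theorem of Baker, \'Ecalle and Liverpool on fractional iterates \cite{BAK,EC,LIV}.

\begin{prop}\label{groups} Let $G\subset\diff(\C,0)$ be a finitely generated group of germs tangent to the identity.
\begin{enumerate}
\item If $G$ is generated by $g\ne\mathrm{id}$, it preserves a convergent $1$-structure (resp.\ $2$-structure) if and only if $g$ is unitary (resp.\ binary).
\item If $G$ is not infinite cyclic and preserves a formal $2$-structure, it preserves a convergent $1$-structure.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{formal}, the invariant structures are the $r_c$. The function $r_{c,l}=S_j(f_c(T_l))$ on $V_l$ is a $g$-invariant structure asymptotic to $r_c$. If the $r_{c,l}$ agree on the overlaps, they define a function on a punctured disc with Laurent series $r_c$, so $r_c$ converges. Conversely, if $r_c$ converges, then $(r_c-r_{c,l})/(T_l')^j$ is a $g$-invariant function which tends to $0$, and it vanishes by (\ref{const}). Hence $r_c$ converges if and only if
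\begin{equation}\label{glue}
f_c(T_{l+1})=M_l(f_c(T_l))\quad\text{for all $l$},
\end{equation}
with $M_l$ affine if $j=1$, and M\"obius if $j=2$.

For $c=2i\pi p$, $p\in\Z\setminus\{0\}$, this is the definition of unitary or binary. Suppose that (\ref{glue}) holds for another value of $c$, and compose it with $g$. If $c=0$, then $M_l$ commutes with $z\mapsto z+1$, so it is a translation. If $e^c\ne1$, it commutes with $z\mapsto e^cz$, so it has the form $\kappa z^{\pm1}$. In both cases $T_{l+1}'=\pm T_l'$, and the sign is $+$ because the expansions agree. All the $\psi_l$ are then linear, and $g$ is both unitary and binary.

(2) We may assume that $G$ is not trivial. By Lemma \ref{formal}, $G=\{\exp(\lambda\beta R):\lambda\in\Lambda\}$ for some $\beta\ne0$ and some subgroup $\Lambda\subset\C$ containing $1$. Since $\Lambda$ is finitely generated and not cyclic, it contains some $\lambda\notin\mathbb Q$. Let $g=\exp(\beta R)$ and $\tilde g=\exp(\lambda\beta R)$. The function $T_l\circ\tilde g-T_l$ is $g$-invariant, and it tends to $\lambda$ because $T_l'\sim1/\beta$. By (\ref{const}) it equals $\lambda$. So $\psi_l$ commutes with multiplication by $e^{2i\pi\lambda}$, which is not a root of unity, and $\psi_l$ is linear. The $T_l'$ therefore glue, and $\beta$ converges. The $1$-structure $-\beta'/\beta$ is convergent and $G$-invariant.
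\end{proof}

\section{The geometric criterion}

We use the Galois envelope of $\F$ only through the following general theorem of Malgrange and Casale \cite[\S3]{CAS2}.

\begin{thm}\label{GV}
A germ of codimension one foliation is Galois reducible if and only if there are meromorphic one-forms $\omega_0,\omega_1,\omega_2$, with $\omega_0\neq0$ defining the foliation, such that
$$d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=\omega_0\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2 .$$
Its envelope has transverse rank at most two (the Liouvillian case) if and only if one can take $\omega_2=0$.
\end{thm}

Such a triple is a Godbillon-Vey sequence of length three, or of length two if $\omega_2=0$. A \emph{formal} sequence is one with coefficients in the fraction field of $\C[[x,y]]$.

\subsection*{The Milnor fibre}
Write $t\cdot(x,y)=(t^{p_1}x,t^{p_2}y)$ and $F=\{h=1\}$. The map $(t,m)\mapsto t\cdot m$ makes $\C^*\times F$ a covering of $\{h\ne0\}$. Its group is the group $U_\delta$ of $\delta$-th roots of unity, acting by $(t,m)\mapsto(\zeta^{-1}t,\zeta\cdot m)$. A homogeneous polynomial $f$ of degree $n$ becomes $t^nf|_F$. In these coordinates
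$$h=t^\delta,\qquad R=t\,\partial/\partial t,\qquad X_h=t^{\delta_0}D,$$
where $D=X_h|_F$ is a nowhere vanishing vector field on $F$. Let $\sigma$ be the one-form on $F$ with $\sigma(D)=1$. The foliation is defined by
$$Z=t^{-\delta_0}X=D+BR,\qquad B=t^{-\delta_0}b .$$
The function $B$ is holomorphic near $\{0\}\times F$ and vanishes on this curve.

Let $\OO(F)$ and $\MM(F)$ denote the holomorphic and the meromorphic functions on $F$. The curve $F$ is connected and $\dim H^1(F,\C)=\mu$ \cite{MIL}. Since $F$ is smooth and affine, $H^1(F,\C)$ is the space of algebraic one-forms modulo differentials of polynomials \cite{GR}. Expansion in $t$ embeds $\C[[x,y]]$ in $\OO(F)[[t]]$, and its fraction field in $\MM(F)((t))$.

Fix monomials $a_1,\dots,a_\mu$ forming a basis of $\C[x,y]/(h_x,h_y)$. The next lemma is classical \cite{BR}.

\begin{lem}\label{brieskorn}
Every homogeneous polynomial $f$ can be written
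$$f=X_h(e)+\sum_kc_kh^{n_k}a_k,\qquad c_k\in\C,$$
with $e$ a homogeneous polynomial and all terms of the same degree. The forms $a_k\sigma$ are a basis of $H^1(F,\C)$.
\end{lem}

\begin{proof}
Modulo the $a_k$ of the same degree, $f=V(h)$ for a homogeneous vector field $V$. For homogeneous $f_1$ we have $\operatorname{div}(f_1R)=(\deg f_1+p_1+p_2)f_1$, so we can choose $f_1$ such that $V-f_1R$ has zero divergence. Then $V=f_1R-X_e$ for some $e$, and $V(h)=X_h(e)+\delta hf_1$. The first assertion follows by induction on the degree, applied to $f_1$. On $F$ it gives $f\sigma=de+\sum c_ka_k\sigma$. So the $\mu$ forms $a_k\sigma$ span $H^1(F,\C)$, and they are a basis.
\end{proof}

\subsection*{The holonomy}
Fix $m_0\in F^*=F\setminus\{xy=0\}$, and a point above $m_0$ in the universal covering $\widetilde F$ of $F$. The curve $\{0\}\times F$ is a leaf of $Z$. Transport along the leaves to the transversal at the base point defines a first integral $I$ of $Z$, holomorphic near $\{0\}\times\widetilde F$, with $I(t,m_0)=t$. As $B=O(t)$, we have $I=t+O(t^2)$. A deck transformation $\gamma$ changes $I$ into $g_\gamma\circ I$, and the $g_\gamma$ form the holonomy group of this leaf.

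\emph{This group is $H$.} Indeed, the principal component $C$ is the curve $\xi=0$ in the chart $x=\xi^{p_1}v^{n_1}$, $y=\xi^{p_2}v^{n_2}$, where $p_1n_2-p_2n_1=1$. The point $t\cdot m$ has coordinates $\xi=t\,(x^{n_2}y^{-n_1})(m)$ and $v=(y^{p_1}x^{-p_2})(m)$. So $F^*/U_\delta$ is $C$ deprived of $0$, $\infty$ and the points corresponding to the branches of $h=0$. A loop in this curve lifts to a path in $F^*$ from $m_0$ to some $\zeta\cdot m_0$. If $\tilde m\in\widetilde F$ is the end of the lifted path, the holonomy of the loop is
\begin{equation}\label{holo}
t\longmapsto\zeta\,I(\cdot,\tilde m)^{-1}(t).
\end{equation}
It is tangent to the identity exactly when the path in $F^*$ is closed. Since $\pi_1(F^*)\to\pi_1(F)$ is onto, the claim follows. In particular $H$ is finitely generated.

\subsection*{A linear equation}
Put
$$E_j(q)=Zq+jB'q+B^{(j+1)}=Dq+L_Bq .$$
With $b_i=(R-\delta_0)^ib$, we have $B^{(i)}=t^{-\delta_0}b_i$. So $E_j(q)=0$ is the following equation on $(\C^2,0)$:
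\begin{equation}\label{down}
Xq+jb_1q+b_{j+1}=0 .
\end{equation}

\begin{lem}\label{linear}
$\F$ has a meromorphic (resp.\ formal) Godbillon-Vey sequence of length $j+1$ if and only if $E_j(q)=0$ has a solution in the fraction field of $\C\{x,y\}$ (resp.\ of $\C[[x,y]]$).
\end{lem}

\begin{proof}
We use the usual changes of sequence (see \cite{CLLPT}), which replace $(\omega_0,\omega_1,\omega_2)$ by
$$\Bigl(f\omega_0,\ \omega_1-\frac{df}f,\ \frac{\omega_2}f\Bigr)\quad\text{or}\quad\Bigl(\omega_0,\ \omega_1+f\omega_0,\ \omega_2-df+f\omega_1+\frac{f^2}2\omega_0\Bigr).$$
The forms $dt/t=dh/(\delta h)$ and $B^{(i)}\sigma=b_i(p_2y\,dx-p_1x\,dy)/(\delta h)$ are meromorphic on $(\C^2,0)$. By the first change we may take $\omega_0=dt/t-B\sigma$. Then $df=f'\omega_0+(Zf)\sigma$ for all $f$, and $d\sigma=0$. Hence $d\omega_0=-B'\omega_0\wedge\sigma$.

The first Godbillon-Vey equation now means that $\omega_1=-B'\sigma+q\omega_0$ for some $q$, and then $d\omega_1=-E_1(q)\,\omega_0\wedge\sigma$. This settles $j=1$. For $j=2$, the second change allows us to take $\omega_1=-B'\sigma$. The second equation then means that $\omega_2=-B''\sigma+q\omega_0$ for some $q$, and $d\omega_2-\omega_1\wedge\omega_2=-E_2(q)\,\omega_0\wedge\sigma$.
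\end{proof}

Let $W$ be $F$ or $\widetilde F$. A series $\varphi\in t+t^2\OO(W)[[t]]$ defines a change of coordinates $(t,m)\mapsto(\varphi,m)$, and formula (\ref{action}) defines a bijection $\varphi^*$ of $\MM(W)((t))$.

\begin{lem}\label{covariance}
If $\varphi$ sends $Z$ to $\widetilde Z=D+\widetilde BR$, then $\varphi^*$ maps the solutions of the equation $\widetilde E_j=0$ attached to $\widetilde B$ onto those of $E_j=0$.
\end{lem}

\begin{proof}
With $w=\log\varphi$, we show that $E_j(\varphi^*q)=(w')^j\,\widetilde E_j(q)\circ\varphi$. The hypothesis reads $Zw=\widetilde B\circ\varphi$. We have $Z(f')=(Zf)'-B'f'$ for all $f$, so that
$$Z\log w'=\widetilde B'\circ\varphi-B' .$$
This gives the formula for the terms linear in $q$, and it remains to treat $q=0$. Differentiating the last identity gives $E_1(S_1(w))=w'\,\widetilde B''\circ\varphi$. For all $f$ we have $E_2(f'-\frac12f^2)=E_1(f)'-fE_1(f)$. Taking $f=S_1(w)$ gives $E_2(S_2(w))=(w')^2\,\widetilde B'''\circ\varphi$.
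\end{proof}

\begin{lem}\label{transport}
The solutions $q\in\MM(F)((t))$ of $E_j=0$ lie in $\OO(F)((t))$, and $q\mapsto q(\cdot,m_0)$ is a bijection from them onto the formal $j$-structures preserved by $H$. If $q(\cdot,m)$ converges for one $m\in F$, then $q$ is, near $\{0\}\times F$, a holomorphic function divided by a power of $t$.
\end{lem}

\begin{proof}
The first integral $I$ sends $Z$ to $D$. By Lemma \ref{covariance}, the solutions over $\widetilde F$ are the series $q=I^*r$ with $Dr=0$, that is, with $r\in\C((t))$. Clearly $r=q(\cdot,m_0)$. The deck transformation $\gamma$ changes $q$ into $I^*g_\gamma^*r$, so $q$ is single valued on $F$ exactly when $H$ preserves $r$. Finally $I$ is convergent. So if one $q(\cdot,m)$ converges, then $r$ converges, and $I^*r$ has the stated form.
\end{proof}

The next proposition takes us back from $F$ to $(\C^2,0)$.

\begin{prop}\label{descent}
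Let $q\in\OO(F)((t))$ be a solution of $E_j=0$. Its mean $\bar q$ under $U_\delta$ is a solution which belongs to $\C[[x,y]][1/h]$. If $q(\cdot,m_0)$ converges, then $\bar q\in\C\{x,y\}[1/h]$.
\end{prop}

\begin{proof}
Equation (\ref{down}) is affine and $U_\delta$-invariant, so $\bar q$ is a solution. Choose $N\geq0$ such that $P=h^N\bar q=\sum_{n\ge0}P_n$, with $P_n\in t^n\OO(F)$. Each $P_n$ is $U_\delta$-invariant, and
$$X_hP=-bRP-(jb_1-N\delta b)P-h^Nb_{j+1}.$$

We show by induction that $P_n$ is a homogeneous polynomial of degree $n$. The terms of $b$ and $b_1$ have degree $>\delta_0$. So the part of degree $n+\delta_0$ of the right-hand side involves only $P_0,\dots,P_{n-1}$, and it is a polynomial. By Lemma \ref{brieskorn},
$$X_h(P_n-e)=\sum_kc_kh^{n_k}a_k$$
with $e$ a homogeneous polynomial of degree $n$. On $F$ this says that $\sum c_ka_k\sigma$ is exact, so all the $c_k$ vanish. Hence $P_n=e+\kappa t^n$ with $\kappa\in\C$. By invariance, either $\kappa=0$, or $\delta$ divides $n$ and $t^n$ is a power of $h$. This completes the induction.

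Suppose now that $q(\cdot,m_0)$ converges. By Lemma \ref{transport}, applied to $q$, the series $P$ is holomorphic near $\{0\}\times F$. Cauchy's inequalities in $t$ give $|P_n|\le A^{n+1}$ on a neighbourhood of $m_0$ in $F$, for some constant $A$. By homogeneity, $|P_n|\le A_1^{n+1}$ on a bidisc of $\C^2$ with centre $m_0=(x_0,y_0)$ and radius $\varepsilon\le1$. The ordinary degree of $P_n$ is at most $n$. Its Taylor expansion at $m_0$ thus has at most $(n+1)^2$ terms, with coefficients bounded by $A_1^{n+1}\varepsilon^{-n}$. On the unit bidisc $\Delta$ centred at the origin we get
$$|P_n|\le(n+1)^2A_1^{n+1}\varepsilon^{-n}(1+|x_0|+|y_0|)^n\le A_2^{n+1}.$$
By homogeneity again, $\sum P_n$ converges normally on $(2A_2)^{-1}\cdot\Delta$.
\end{proof}

\begin{thm}\label{geometric} For $j=1,2$, the following are equivalent:
\begin{enumerate}
\item $\F$ has a meromorphic Godbillon-Vey sequence of length $j+1$;
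\item $\hol(\F)$ preserves a convergent $j$-structure;
\item $H$ preserves a convergent $j$-structure.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $q$ be the meromorphic solution given by Lemma \ref{linear}. The series $q(\cdot,m)$ converges whenever the initial form of the denominator of $q$ is non zero at $m$. By Lemma \ref{transport}, $q=I^*r$ with $r$ convergent. If $\tilde m$ lies above $\zeta\cdot m_0$, the invariance of $q$ under $U_\delta$ gives $I(\cdot,\tilde m)^*r=r(\zeta t)$. So the maps (\ref{holo}) preserve $r$, which proves (2). Clearly (2) implies (3). Finally (3) implies (1) by Lemma \ref{transport}, Proposition \ref{descent} and Lemma \ref{linear}.
\end{proof}

Theorem 1 is the equivalence of (1) and (2) for $j=2$.

\section{The algorithmic criterion}\label{alg}

The invariant $\LL(\F)$ is read on the prenormal form of \cite{P2}, whose construction is short enough to be repeated.

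\begin{lem}\label{prenormal}
There is $u\in\C[[x,y]]$ with $u(0)=1$ such that the formal diffeomorphism $\Phi=(u^{p_1}x,u^{p_2}y)$ sends $\F$ to the foliation of
$$Y=X_h+\sum_{k=1}^\mu d_k(h)a_kR,\qquad d_k\in\C[[h]],$$
where all the terms of each $d_k(h)a_k$ have degree $>\delta_0$.
\end{lem}

\begin{proof}
In the coordinates $(t,m)$, a map $\Phi$ of this form is $\varphi=tu$. It sends $Z$ to $D+t^{-\delta_0}\tilde bR$, where $\tilde b\circ\Phi=u^{\delta_0}(b+X\log u)$. If $u=1-e$ with $e$ homogeneous of degree $n\ge1$, then $\tilde b=b-X_h(e)$ up to terms of degree $>n+\delta_0$. By Lemma \ref{brieskorn} we can thus normalize the part of degree $n+\delta_0$ of $b$ without changing the lower ones. The composition of these maps for $n=1,2,\dots$ converges formally and has the required form.
\end{proof}

In the coordinates $(t,m)$ the prenormal form is
$$t^{-\delta_0}Y=D+\sum_ka_k|_F\;\beta_kR,\qquad\beta_k=t^{\deg a_k-\delta_0}d_k(t^\delta)\in t\C[[t]] .$$
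By definition, $\LL(\F)=(\beta_1R,\dots,\beta_\mu R)$. (In \cite{P3} these fields carry a factor $1/\delta$, which does not affect $\g$.) From now on $\varphi=tu$ is the series given by Lemma \ref{prenormal}.

\begin{prop}\label{constant}
The solutions of $E_j=0$ in $\MM(F)((t))$ are the series $\varphi^*r$, where $r\in\C((t))$ satisfies $L_{\beta_k}r=0$ for all $k$.
\end{prop}

\begin{proof}
By Lemma \ref{covariance} it is enough to solve the equation of the prenormal form, which is
$$Dq+\sum_ka_kL_{\beta_k}q=0 .$$
The series $r$ of the statement are solutions. Conversely, let $q=\sum q_nt^n$ be a solution, and suppose that $q_i$ is constant for all $i<n$. This holds for $n\ll0$. Since $\beta_k(0)=0$, the coefficient $c_{k,n}$ of $t^n$ in $L_{\beta_k}q$ involves only these $q_i$, so it is a constant. The equation gives
$$dq_n=-\sum_kc_{k,n}\,a_k\sigma .$$
Thus $q_n$ has no pole, and the right-hand side is exact. By Lemma \ref{brieskorn} all the $c_{k,n}$ vanish, and $q_n$ is constant. By induction $q\in\C((t))$ and $L_{\beta_k}q=0$ for all $k$.
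\end{proof}

\begin{thm}\label{algorithmic} The following are equivalent:
\begin{enumerate}
\item $\F$ has a formal Godbillon-Vey sequence of length three;
\item $\g$ is finite dimensional;
\item $\dim\g\le1$;
\item $\F$ has a formal Godbillon-Vey sequence of length two.
\end{enumerate}
\end{thm}

\begin{proof}
If $\dim\g>1$, then $\g$ contains two fields whose coefficients have orders $1\le\nu<n$. Since $[t^\nu R,t^nR]=(n-\nu)t^{n+\nu}R$, repeated brackets give all the orders $n+i\nu$, $i\ge0$. So (2) and (3) are equivalent.

By Lemma \ref{formal}, condition (3) holds if and only if the equations $L_{\beta_k}r=0$ have a common solution. This is true for either value of $j$. By Proposition \ref{constant}, it means that $E_j=0$ has a solution in $\MM(F)((t))$, and such a solution has holomorphic coefficients. By Proposition \ref{descent} and Lemma \ref{linear}, this is equivalent to (1) for $j=2$, and to (4) for $j=1$.
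\end{proof}

\begin{rmq}
This proof does not use the convergence of $b$, and condition (1) is invariant under all formal changes of coordinates. So (2) and (3) may be tested on any prenormal form of $\F$, in particular on the final normal form of \cite{P2}.
\end{rmq}

\section{Comparison of the two invariants and proof of Theorem 2}

We have described the same set of solutions in two ways, by the holonomy and by the normal form.

\begin{prop}\label{compare}
$\g$ is finite dimensional if and only if $H$ preserves a formal $2$-structure. Moreover $\g=0$ if and only if $H$ is trivial.
\end{prop}

\begin{proof}
By Proposition \ref{constant} and Lemma \ref{transport}, the bijection $\varphi(\cdot,m_0)^*$ of $\C((t))$ maps the common solutions of the equations $L_{\beta_k}r=0$ onto the structures preserved by $H$. By Lemma \ref{formal}, the first set is non empty exactly when $\dim\g\le1$, and we conclude by Theorem \ref{algorithmic}. By the same lemma, the first set is all of $\C((t))$ exactly when $\g=0$, and the second is all of $\C((t))$ exactly when $H$ is trivial.
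\end{proof}

\begin{proof}[Proof of Theorem 2]
The assertion on the dimension follows from Theorem \ref{algorithmic} and Proposition \ref{compare}. By Theorems \ref{GV} and \ref{geometric}, $\F$ is Galois reducible (resp.\ Liouvillian) if and only if $H$ preserves a convergent $2$-structure (resp.\ $1$-structure). In particular, if $\F$ is Galois reducible, then $\g$ is finite dimensional by Proposition \ref{compare}.

Suppose that $\F$ is not exceptional and that $\g$ is finite dimensional. Then $H$ preserves a formal $2$-structure, hence a convergent $1$-structure by Proposition \ref{groups}(2). So $\F$ is Liouvillian, and in particular Galois reducible.

Suppose that $\F$ is exceptional, and let $g$ generate $H$. By Lemma \ref{formal}, $g$ preserves a formal $2$-structure, so $\g$ is finite dimensional. By Proposition \ref{groups}(1), $\F$ is Liouvillian if and only if $g$ is unitary, and of Riccati type if and only if $g$ is binary.
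\end{proof}

\section{Open problems}

The argument leaves two questions of \cite{P3} untouched.
\begin{itemize}
\item For an exceptional foliation, the criterion requires deciding whether one of the series $\varphi(\cdot,m_0)^*r_c$ converges. We give no algorithm for this.
\item Outside the quasi-homogeneous class, there is no action of $\C^*$ to carry the whole transverse structure to one affine curve. We do not know what should replace Propositions \ref{descent} and \ref{constant} when several components of the divisor have non abelian fundamental group after removal of the singular points.
\end{itemize}

\end{document}
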